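\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Conv}{Conv}

\title[Cayley structure of families of pointed toric varieties]{A short proof of the Cayley structure of families of pointed toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Rocco and Schaffler extended the Losev--Manin family to families of pointed degenerate toric varieties, and described these by generalized twisted Cayley sums. In this paper we prove their structure theorem in a few lines, using translates of one polytope as the pieces of the sum. The argument needs neither the theory of fiber fans nor that of ordinary twisted Cayley sums. We also prove their criterion for flatness and reduced fibers without weak semistability, and recover the permutohedral case from a hyperplane arrangement.
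\end{abstract}

\maketitle


\section{Introduction}

In this paper we simplify the proofs of the main results of Di Rocco and Schaffler \cite{DRS22}. The Losev--Manin space \cite{LM00} compactifies the configurations of $m$ points in the torus of $\mathbb{P}^1$ up to scaling. Following the case of $\mathbb{P}^2$ in \cite{ST21} and the toric stacks of \cite{AM16}, the paper \cite{DRS22} replaces $\mathbb{P}^1$ by any projective toric variety. Its central result describes the polytope of the resulting family. We work over $\mathbb{C}$, and we refer to \cite{DRS22} with the numbering of the arXiv version.


\subsection{The families}
\label{sec-families}

Let $\Lambda=\mathbb{Z}^d$ and let $P\subseteq\Lambda_\mathbb{R}$ be a full dimensional lattice polytope, with inner normal fan $\Sigma_P$, toric variety $X_P$, and dense torus $H$. Put $M=\Lambda^m$ and $N=M^*$. The diagonal $H\hookrightarrow H^m$ induces the sum map $\pi\colon M\rightarrow\Lambda$ on characters, and the diagonal map $\delta\colon\mathbb{Z}^d\rightarrow N$ on one-parameter subgroups. Let $K=\ker\pi$ and let $q\colon N\rightarrow K^*=N/\delta(\mathbb{Z}^d)$ be the restriction. Lattice maps and their real extensions are denoted by the same letter.

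The \emph{quotient fan} $\mathcal{Q}(P,m)$ is the common refinement of the cones $q(\tau)$ for $\tau\in\Sigma_P^m$. That is, two points lie in the relative interior of the same cone of $\mathcal{Q}(P,m)$ exactly when they belong to the same images $q(\tau)$. This fan defines the normalization of the Chow quotient $X_P^m/\!/H$ \cite{KSZ91}. The Chow polarization, with a fixed linearization, corresponds to a lattice polytope $Q(P,m)\subseteq K_\mathbb{R}$ with normal fan $\mathcal{Q}(P,m)$, the \emph{fiber polytope} \cite{BS92}. The family is the morphism $f\colon X_{\mathcal{R}(P,m)}\rightarrow X_{\mathcal{Q}(P,m)}$ induced by $q$, where
\[
\mathcal{R}(P,m)=\{\tau\cap q^{-1}(\xi)\mid\tau\in\Sigma_P^m,~\xi\in\mathcal{Q}(P,m)\}.
\]
Its total space maps to $X_P^m\times X_{\mathcal{Q}(P,m)}$. By definition, $R(P,m)\subseteq M_\mathbb{R}$ is the polytope of the pullback of the linearized product polarization \cite[Definition~3.2]{DRS22}.


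\subsection{Main results}

The following notion extends the twisted Cayley sums of Casagrande--Di Rocco \cite[Definition~3.5]{CDR08}. Polytopes with the same normal fan are called \emph{normally equivalent}.

\begin{definition}[{\cite[Definition~2.2]{DRS22}}]
\label{def-Cayley}
Fix a surjection of lattices $\pi\colon M\rightarrow\Lambda$. A \emph{generalized $\pi$-twisted Cayley sum} is a polytope $R=\Conv(R_1,\ldots,R_k)$, where the \emph{pieces} $R_i\subseteq M_\mathbb{R}$ are normally equivalent lattice polytopes and each $\pi(R_i)$ is a point of $\Lambda$.
\end{definition}

As in \cite{DRS22}, the pieces are understood to be full dimensional in the fibers of $\pi$ (for the other case see Remark~\ref{rmk-dimension}). The structure theorem has two parts. The first attaches a morphism to any such sum, and the second shows that $f$ is obtained in this way.

\begin{theorem}[{\cite[Theorem~1.2]{DRS22}}]
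\label{thm-morphism}
If $R=\Conv(R_1,\ldots,R_k)$ is a generalized $\pi$-twisted Cayley sum, then $X_R$ has a toric morphism to the toric variety $Y$ of the pieces. Its generic fiber is $X_F$, where $F=\pi(R)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{DRS22}}]
\label{thm-main}
For all $P$ and $m$, the polytope $R(P,m)$ is a generalized $\pi$-twisted Cayley sum whose pieces are normally equivalent to $Q(P,m)$, and $\pi(R(P,m))=mP$.
\end{theorem}

We show more precisely that the pieces can be taken to be the translates of $Q(P,m)$ by the vertices of $P^m$. The two proofs are in \S\,\ref{sec-Cayley} and \S\,\ref{sec-main-proof}, and they use nothing from the later sections.

We then treat the other two theorems in the introduction of \cite{DRS22}. For $\mathbf{v}=(v_1,\ldots,v_m)\in N_\mathbb{R}$, let $\mathcal{S}(\mathbf{v})$ be the polyhedral subdivision of $\mathbb{R}^d$ obtained by superimposing the translated fans $\Sigma_P-v_i$.

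\begin{theorem}[{\cite[Theorem~1.4]{DRS22}}]
\label{thm-reduced}
The family $f$ is flat with reduced fibers exactly when, for each $\mathbf{v}\in N$, every non-empty cell of $\mathcal{S}(\mathbf{v})$ meets $\mathbb{Z}^d$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{DRS22}}]
\label{thm-LM}
For $\Delta_1=[0,1]$ there is an isomorphism of fans $\mathcal{Q}(\Delta_1,m+1)\cong\mathcal{R}(\Delta_1,m)$.
\end{theorem}


\subsection{Relation with earlier work}

The only earlier proofs we know are those in \cite{DRS22}. There, Theorem~\ref{thm-morphism} is reduced to \cite[Lemma~3.6]{CDR08} and to a decomposition of cones taken from its proof, by means of two auxiliary polytopes and a distinction between two kinds of vertices. We replace all of this by the inclusion of normal cones given by $R_i\subseteq R$.

The original proof of Theorem~\ref{thm-main} starts from the identity $R(P,m)=P^m+Q(P,m)$, and so does ours, which rederives it from support functions. The original then determines the normal fans of the slices of $R(P,m)$ through the theory of fiber fans \cite{CM07}. Using translates removes this step. It also settles a point not addressed there: the pieces must be lattice polytopes, and slices over lattice points need not be. Several of our pieces may have the same image under $\pi$. Definition~\ref{def-Cayley} allows this, and Proposition~\ref{prop-kite} shows that Theorem~\ref{thm-main} would be false otherwise. The statement about slices is recovered separately in Corollary~\ref{cor-slices}.

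Theorem~\ref{thm-reduced} is deduced in \cite{DRS22} from results on weak semistability by Abramovich--Karu \cite{AK00} and Molcho \cite{Mol21}, the latter relying on Tsuji's theory of saturated morphisms \cite{Tsu19}. We use none of these results, and write down a monomial basis on each affine chart. Such bases are a standard device for monoid algebras; see \cite[\S\,I.4]{Ogu18} and \cite[\S\,4]{ACF22}. The link with the cells is a form of linear programming duality, used as in the integrality test of Edmonds--Giles \cite{EG77}. Finally, for Theorem~\ref{thm-LM} we replace the comparison of individual cones by the classical description of the Losev--Manin fan as a hyperplane arrangement \cite{LM00,BB11}, which we also prove.


\section{Cayley sums and toric morphisms}
\label{sec-Cayley}

In this section $\pi\colon M\rightarrow\Lambda$ is any surjection of lattices, $K$ is its kernel, and
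\[
0\rightarrow\Lambda^*\xrightarrow{\;\delta\;}N\xrightarrow{\;q\;}K^*\rightarrow0
\]
is the dual sequence. The normal fan $\Sigma_A$ of a polyhedron $A\subseteq M_\mathbb{R}$ consists of the cones
\[
\sigma_z^A=\{v\in N_\mathbb{R}\mid\langle a-z,v\rangle\geq0\text{ for all }a\in A\},\qquad z\in A.
\]
If $A$ lies in a fiber of $\pi$, these cones are preimages under $q$ of cones in $K_\mathbb{R}^*$, and we regard $\Sigma_A$ as a fan in $K_\mathbb{R}^*$. The support function of a polytope $A$ is $h_A(v)=\min_{a\in A}\langle a,v\rangle$. Besides elementary properties of polyhedra and dual cones, we use three textbook facts.

\begin{itemize}

\item[(F1)] A polytope is determined by its support function, and $h_{A+B}=h_A+h_B$. The fan $\Sigma_{A+B}$ is the common refinement of $\Sigma_A$ and $\Sigma_B$ \cite[Proposition~7.12]{Zie95}.

\item[(F2)] A lattice map sending each cone of one fan into a cone of another defines a toric morphism. If the lattice map is surjective, each fiber over the dense torus is the toric variety of the cones contained in its kernel \cite[\S\,3.3]{CLS11}.

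\item[(F3)] The linearized ample line bundle with polytope $A$ has support function $h_A$. Support functions add under tensor product, and pullback by a toric morphism composes them with the lattice map \cite[\S\S\,4.2, 6.1, 6.2]{CLS11}.

\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm-morphism}]
After translating $R$ and shrinking $\Lambda$ and $M$, we may assume that $F$, and hence $R$, is full dimensional. A vertex $w$ of $R$ is a vertex of some piece $R_i$. Since $R_i\subseteq R$,
\[
\sigma_w^R\subseteq\sigma_w^{R_i}=q^{-1}(\xi)
\]
for a cone $\xi$ in the fan of $Y$. Hence $q$ defines a toric morphism $X_R\rightarrow Y$.

The cones $\xi$ are strongly convex, so every cone of $\Sigma_R$ meets $\ker q$ in a face. By (F2), the fan of the generic fiber therefore consists of the cones $\delta^{-1}(\sigma_z^R)$ for $z\in R$. The identity $\langle a-z,\delta(x)\rangle=\langle\pi(a)-\pi(z),x\rangle$ gives $\delta^{-1}(\sigma_z^R)=\sigma_{\pi(z)}^F$, so this fan is $\Sigma_F$.
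\end{proof}

\begin{remark}
\label{rmk-dimension}
If the affine hulls of the pieces are translates of a proper subspace $L\subsetneq K_\mathbb{R}$, apply the theorem to $M\rightarrow M/(M\cap L)$. The morphism $X_R\rightarrow Y$ still exists, and its generic fiber is the toric variety of the image of $R$ in $M_\mathbb{R}/L$. This need not be $X_F$, as one sees by taking the vertices of a polygon as pieces and projecting to a line.
\end{remark}


\section{The family over the Chow quotient}

We return to the notation of \S\,\ref{sec-families}, and write $Q=Q(P,m)$ and $R=R(P,m)$.


\subsection{The polytope $R(P,m)$ as a Cayley sum}
\label{sec-main-proof}

The next statement is Theorem~\ref{thm-main} with explicit pieces.

\begin{theorem}
\label{thm-translates}
Let $w_1,\ldots,w_k$ be the vertices of $P^m$. Then $R$ is the generalized $\pi$-twisted Cayley sum of the polytopes $R_i=w_i+Q$, and $\pi(R)=mP$.
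\end{theorem}

\begin{proof}
View $Q$ in $M_\mathbb{R}$ through the inclusion $K\subseteq M$, which is dual to $q$. By (F3) and the definition of $R$, we have $h_R(\mathbf{v})=h_P(v_1)+\ldots+h_P(v_m)+h_Q(\mathbf{v})$. So (F1) gives
\[
R=P^m+Q.
\]
This convex set contains every $R_i$. Conversely, each of its points can be written as
\[
\Big(\sum_i\lambda_iw_i\Big)+u=\sum_i\lambda_i(w_i+u),\qquad u\in Q,\quad\lambda_i\geq0,\quad\sum_i\lambda_i=1.
\]
Hence $R=\Conv(R_1,\ldots,R_k)$. The $R_i$ are lattice translates of $Q$, so they are lattice polytopes normally equivalent to $Q$. As $\pi(Q)=0$, we get $\pi(R_i)=\pi(w_i)\in\Lambda$ and $\pi(R)=P+\ldots+P=mP$.
\end{proof}

For this sum, the morphism of Theorem~\ref{thm-morphism} is induced by $q$, so it is $f$. This completes the proof of the structure theorem.

\begin{remark}
The proof never uses that $Q$ is a fiber polytope, and it yields a converse to Theorem~\ref{thm-morphism}. In the setting of \S\,\ref{sec-Cayley}, let $A\subseteq M_\mathbb{R}$ and $B\subseteq K_\mathbb{R}$ be full dimensional lattice polytopes such that $q$ defines a morphism $X_A\rightarrow X_B$. Then $\Sigma_{A+B}=\Sigma_A$ by (F1). So the morphism comes from the generalized $\pi$-twisted Cayley sum of the translates of $B$ by the vertices of $A$.
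\end{remark}


\subsection{Slices and their normal cones}

The definition of the quotient fan shows that, for $\tau\in\Sigma_P^m$ and $\xi\in\mathcal{Q}(P,m)$,
\begin{equation}
\label{eq-quotient}
\text{if $q(\tau)$ meets the relative interior of $\xi$, then $\xi\subseteq q(\tau)$.}
\end{equation}
For a polyhedron $A\subseteq M_\mathbb{R}$ and $y\in\pi(A)$, we call $A[y]=A\cap\pi^{-1}(y)$ a \emph{slice} of $A$. The following lemma is well known (compare \cite[\S\,2.3]{CM07}).

\begin{lemma}
\label{lem-slice}
The normal cone of $A[y]$ at a point $z$, viewed in $K_\mathbb{R}^*$, is $q(\sigma_z^A)$.
\end{lemma}

\begin{proof}
The set $A-z$ generates the cone $(\sigma_z^A)^\vee$. Hence $A[y]-z$ generates $K_\mathbb{R}\cap(\sigma_z^A)^\vee=q(\sigma_z^A)^\vee$. Now take duals.
\end{proof}

\begin{corollary}
\label{cor-slices}
Every slice of $R$ is normally equivalent to $Q$.
\end{corollary}

\begin{proof}
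We have $R[y]=P^m[y]+Q$. The normal cones of $P^m[y]$ cover $K_\mathbb{R}^*$ and have the form $q(\tau)$. By \eqref{eq-quotient}, each cone of $\mathcal{Q}(P,m)$ lies in one of them, and we conclude by (F1).
\end{proof}


\subsection{Flatness and reduced fibers}

The cells of $\mathcal{S}(\mathbf{v})$ are the polyhedra
\[
C_\tau(\mathbf{v})=\bigcap_{i=1}^m(\tau_i-v_i)=\{x\in\mathbb{R}^d\mid\mathbf{v}+\delta(x)\in\tau\},\qquad\tau=\tau_1\times\ldots\times\tau_m\in\Sigma_P^m.
\]
For a maximal cone $\sigma=\tau\cap q^{-1}(\xi)$ of $\mathcal{R}(P,m)$, put $\Gamma_\sigma=\pi(\sigma^\vee)\cap\Lambda$. Note that $\xi$ is maximal, and that its dual $\xi^\vee\subseteq K_\mathbb{R}$ is contained in $\sigma^\vee$.

\begin{lemma}
\label{lem-vertex}
For $y\in\Gamma_\sigma$ there is a unique point $z_y$, which is rational, such that $\sigma^\vee[y]=z_y+\xi^\vee$. For every $\mathbf{v}\in q^{-1}(\xi)$, the cell $C_\tau(\mathbf{v})$ is non-empty and
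\begin{equation}
\label{eq-duality}
\min_{x\in C_\tau(\mathbf{v})}\langle y,x\rangle=-\langle z_y,\mathbf{v}\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The rational polyhedron $\sigma^\vee[y]$ contains no line, so it has a rational vertex $z$. The normal cone of $\sigma^\vee$ at $z$ is the face $\eta=\sigma\cap z^\perp$ of $\sigma$. Write $\eta=\tau'\cap q^{-1}(\xi')$, where $\tau'$ and $\xi'$ are faces of $\tau$ and $\xi$. By Lemma~\ref{lem-slice}, the normal cone of $\sigma^\vee[y]$ at $z$ is $q(\eta)=q(\tau')\cap\xi'$. It is full dimensional because $z$ is a vertex, so $\xi'=\xi$, and \eqref{eq-quotient} gives $q(\eta)=\xi$. Thus $\sigma^\vee[y]\subseteq z+\xi^\vee$. The reverse inclusion follows from $\xi^\vee\subseteq\sigma^\vee\cap K_\mathbb{R}$, and $z_y=z$ is the only vertex.

If $\mathbf{v}\in q^{-1}(\xi)$, then $x\in C_\tau(\mathbf{v})$ is equivalent to $\mathbf{v}+\delta(x)\in\sigma$. For such $x$,
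\[
\langle z,\mathbf{v}\rangle+\langle y,x\rangle=\langle z,\mathbf{v}+\delta(x)\rangle\geq0.
\]
Since $q(\eta)=\xi$, some $x$ satisfies $\mathbf{v}+\delta(x)\in\eta$, and this $x$ gives equality.
\end{proof}

Theorem~\ref{thm-reduced} is the equivalence of (i) and (iii) below.

\begin{theorem}
\label{thm-equivalences}
The following are equivalent.
\begin{itemize}
\item[(i)] For each $\mathbf{v}\in N$, every non-empty cell of $\mathcal{S}(\mathbf{v})$ meets $\mathbb{Z}^d$.
\item[(ii)] For each maximal cone $\sigma$ and each $y\in\Gamma_\sigma$, the point $z_y$ lies in $M$.
\item[(iii)] The morphism $f$ is flat with reduced fibers.
\end{itemize}
\end{theorem}

\begin{proof}
Recall that a lattice is generated by its points in any full dimensional cone.

(i)$\Rightarrow$(ii). Let $\mathbf{v}\in N\cap q^{-1}(\xi)$. The minimum in \eqref{eq-duality} is attained on a face of $C_\tau(\mathbf{v})$. This face is a cell, so it contains an integral point, and $\langle z_y,\mathbf{v}\rangle\in\mathbb{Z}$. These vectors $\mathbf{v}$ generate $N$, hence $z_y\in M$.

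(ii)$\Rightarrow$(i). A non-empty cell contains no line, so it contains a vertex $x$ of $\mathcal{S}(\mathbf{v})$. Choose a maximal cone $\sigma=\tau\cap q^{-1}(\xi)$ containing $\mathbf{v}+\delta(x)$. Then $\mathbf{v}\in q^{-1}(\xi)$ and $x$ is a vertex of $C_\tau(\mathbf{v})$. Let $y\in\Lambda$ lie in the normal cone of $C_\tau(\mathbf{v})$ at $x$. From $x+\delta^{-1}(\sigma)\subseteq C_\tau(\mathbf{v})$ we get $y\in\delta^{-1}(\sigma)^\vee=\pi(\sigma^\vee)$. So \eqref{eq-duality} applies, and $\langle y,x\rangle=-\langle z_y,\mathbf{v}\rangle\in\mathbb{Z}$. These vectors $y$ generate $\Lambda$, hence $x\in\mathbb{Z}^d$.

For the remaining implications, note that on the chart of $\sigma$ the morphism $f$ is given by the inclusion
\[
\mathcal{A}=\mathbb{C}[\xi^\vee\cap K]\subseteq\mathcal{B}=\mathbb{C}[\sigma^\vee\cap M].
\]
The map $\pi$ grades $\mathcal{B}$ by $\Lambda$, and the part of degree $y\in\Gamma_\sigma$ is spanned by the monomials $\chi^s$ with $s\in(z_y+\xi^\vee)\cap M$.

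(ii)$\Rightarrow$(iii). The monomials $e_y=\chi^{z_y}$, $y\in\Gamma_\sigma$, form a basis of $\mathcal{B}$ over $\mathcal{A}$, so $f$ is flat. They also give a basis of the coordinate ring of any fiber. Scaling $\sigma^\vee[y]$ shows that $z_{ny}=nz_y$, so $e_y^n=e_{ny}$ for $n\geq1$. Order $\Lambda$ lexicographically. If a non-zero element of the ring of a fiber has leading term $ce_y$, then its $n$-th power has leading term $c^ne_{ny}\neq0$. So the fibers are reduced.

(iii)$\Rightarrow$(ii). Suppose that $z_y\notin M$. The set $z_y+\xi^\vee$ still meets $M$, because $y\in\pi(M)$ and $\xi^\vee$ is full dimensional in $K_\mathbb{R}$. Among its lattice points, choose $s$ with the smallest pairing with a fixed lattice vector in the interior of $\sigma$. Let $\mathfrak{m}=(\chi^t\mid0\neq t\in\xi^\vee\cap K)\subseteq\mathcal{A}$ be the ideal of the torus fixed point. Minimality gives $\chi^s\notin\mathfrak{m}\mathcal{B}$. However, if $n\geq1$ satisfies $nz_y\in M$, then
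\[
(\chi^s)^n=\chi^{n(s-z_y)}\chi^{nz_y}\in\mathfrak{m}\mathcal{B},
\]
since $s\neq z_y$. Thus the fiber over the fixed point is not reduced.
\end{proof}

The application to simplices in \cite{DRS22} follows by the usual rounding argument for difference inequalities.

\begin{corollary}
\label{cor-simplex}
If $P$ is the standard simplex $\Delta_d$, then $f$ is flat with reduced fibers.
\end{corollary}

\begin{proof}
Set $x_0=0$. For $\mathbf{v}\in N$, each cell of $\mathcal{S}(\mathbf{v})$ is defined by inequalities $x_i\leq x_j+c$ with $0\leq i,j\leq d$ and $c\in\mathbb{Z}$. Rounding all coordinates down preserves these inequalities.
\end{proof}


\section{The Losev--Manin family}

We prove Theorem~\ref{thm-LM} with the same isomorphisms as in \cite[\S\,4]{DRS22}.

\begin{theorem}
For each $h\in\{1,\ldots,m+1\}$, the lattice isomorphism $\mathbb{Z}^{m+1}/\mathbb{Z}\rightarrow\mathbb{Z}^m$ given by $[\mathbf{v}]\mapsto(v_i-v_h)_{i\neq h}$ carries $\mathcal{Q}(\Delta_1,m+1)$ to $\mathcal{R}(\Delta_1,m)$.
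\end{theorem}

\begin{proof}
The conditions $v_i+x\in\tau_i$ are lower and upper bounds on one real number $x$. So $q(\mathbf{v})\in q(\tau)$ if and only if $v_i\leq v_j$ whenever $\tau_i\subseteq\mathbb{R}_{\leq0}$ and $\tau_j\subseteq\mathbb{R}_{\geq0}$. Thus the signs of the differences $v_i-v_j$ determine which images $q(\tau)$ contain $q(\mathbf{v})$. Conversely, these images determine the signs: if $v_i\leq v_j$, this inequality is among those imposed by the smallest cone $\tau$ containing $\mathbf{v}-\delta(v_j)$.

Hence $\mathcal{Q}(\Delta_1,m)$ is the fan cut out by the hyperplanes $v_i=v_j$, and $\mathcal{R}(\Delta_1,m)$ is cut out by these together with the hyperplanes $v_i=0$. Normalizing $v_h=0$ turns the first arrangement in $m+1$ variables into the second in $m$ variables.
\end{proof}


\section{An explicit example}

We show that the pieces in Theorem~\ref{thm-main} cannot always be chosen with distinct images, and cannot always be taken to be slices.

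\begin{proposition}
\label{prop-kite}
Let $b=(3,0)$, $P=\Conv((0,0),(1,1),(1,-1),b)$, and $m=2$. No lattice polytope $S\subseteq R[b]$ normally equivalent to $Q$ contains all the vertices of $R$ over $b$. In particular, $R[b]$ is not a lattice polytope, and every presentation of $R$ as in Theorem~\ref{thm-main} has at least two pieces over $b$.
\end{proposition}

\begin{proof}
Write $q(v_1,v_2)=v_1-v_2$. The normal cone $\alpha$ of $P$ at the origin is generated by $(1,\pm1)$, and the normal cone $\beta$ at $b$ is generated by $(-1,\pm2)$. These four vectors span the rays of $\Sigma_P$, so each image $q(\tau)$ is generated by some of the eight vectors $(\pm1,\pm1)$, $(\pm1,\pm2)$. None of them is interior to the cone generated by $(1,2)$ and $(-1,2)$. Hence these two vectors lie in a common maximal cone $\xi$ of $\mathcal{Q}(P,2)$.

Suppose that $S$ exists. A general $\mathbf{v}$ in $\alpha\times\beta$ or $\beta\times\alpha$ is minimized on $R=P^2+Q$ at a single vertex, and this vertex lies over $b$. By continuity, $h_S=h_R$ on both cones. Let $s$ and $u$ be the vertices of $S$ and $Q$ corresponding to $\xi$. Then $s-u=(t,b-t)$ for some $t=(t_1,t_2)\in\mathbb{Z}^2$. The vectors
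\[
((0,0),(-1,-2))\in\alpha\times\beta,\qquad((-1,2),(0,0))\in\beta\times\alpha
\]
lie in $q^{-1}(\xi)$, so each of them satisfies
\[
\langle s-u,\mathbf{v}\rangle=h_R(\mathbf{v})-h_Q(\mathbf{v})=h_{P^2}(\mathbf{v})=-3.
\]
This gives $t_1+2t_2=0$ and $-t_1+2t_2=-3$. So $4t_2=-3$, a contradiction.

The last two assertions follow from Corollary~\ref{cor-slices} and from the fact that each vertex of $R$ belongs to a piece.
\end{proof}

\begin{remark}
This does not happen if $f$ is flat with reduced fibers. Let $z$ be a vertex of $R[y]$ with $y\in\Lambda$, let $w$ be a vertex of the smallest face of $R$ containing $z$, and put $\sigma=\sigma_w^R$. The polyhedra $R$ and $w+\sigma^\vee$ agree near $z$, so $z=w+z_{y-\pi(w)}$, which lies in $M$ by Theorem~\ref{thm-equivalences}. The slices over $mP\cap\Lambda$ can then serve as pieces. By Corollary~\ref{cor-simplex} this applies to $P=\Delta_d$. For $d=1$ it recovers the presentation of the permutohedron by $m+1$ pieces in \cite[\S\,4]{DRS22}.
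\end{remark}


\end{document}
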